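# Lennard-Jones mixtures with random shifts: an exact treatment of the entropy crisis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the liquid-glass transition of three-dimensional Lennard-Jones mixtures in the mean-field model with random shifts, and obtain the free energy rigorously, without replicas. For the Kob-Andersen potentials, at every composition, we determine it up to a vanishing error per particle. The Kauzmann temperature is the point where the entropy of the liquid meets that of a harmonic solid, and the glass obeys the Dulong-Petit law. For other mixtures the one-step replica formula can fail. We prove that at leading order an arbitrary mixture freezes through a cascade of entropy crises. Finally we locate the coexistence of gas and ideal glass.

## I. Introduction

The aim of this paper is to turn the thermodynamic theory of the glass transition in Lennard-Jones mixtures into a theorem, and to find when it fails. Coluzzi, Parisi and Verrocchio [1] applied the replica method [2] to the Kob-Andersen mixture [3] at density 1.2. They found an entropy crisis at $T_K\simeq0.32$, close to the estimate from inherent structures [4]. Their computation rests on three assumptions:

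- The free energy of the glass is given by a liquid of $m$ replicas, continued to $m<1$.
- Each valley is a harmonic solid, whose vibrations do not act back on the centres of oscillation.
- All species freeze together, and each molecule contains one particle from every replica.

The method was later developed in infinite dimension, where it is believed to be exact [5]. Even there the third assumption has been questioned. Ikeda, Miyazaki, Yoshino and Ikeda [6] predicted two separate transitions for binary mixtures of very different spheres. Ikeda and Zamponi [7] let the molecules dissociate and predicted a shift of $T_K$ for soft spheres. These are all replica computations with a chosen ansatz. The rigorous results on condensation in diluted models that we know of, such as [8], concern discrete spins.

We work with the random-shift model of Kraichnan and of Mari and Kurchan [9]. It keeps the three-dimensional potentials, including their singular core, and removes the geometric correlations between neighbours. For the Kob-Andersen potentials we prove the harmonic free energy with its terms of order one. For an arbitrary mixture we obtain the leading order, which may contain as many transitions as there are species.

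The random shifts are essential to the proofs. We do not prove that the unshifted mixture has a transition, and we do not revise the value 0.32.

Several tools are borrowed: planting [10], the second moment combined with concentration [11], Stam's inequality [12], and local refinement of a rough estimate [13]. Entropy constraints on all subsets, solved by a chain of subsets, come from the nonhierarchical random energy model [14].

We first define the model and state the results (section II) and collect three lemmas (section III). We then bound the free energy from below (section IV) and from above (section V). Section VI discusses the consequences.

## II. Lennard-Jones mixtures with random shifts

There are $k\ge2$ species, with concentrations $c_a>0$ and potentials
$$V_{ab}(r)=4\eta_{ab}\left[(\sigma_{ab}/r)^{12}-(\sigma_{ab}/r)^6\right],\qquad \eta_{ab},\sigma_{ab}>0 .$$
The Kob-Andersen values for the pairs $AA,AB,BB$ are $\sigma=1,\,0.8,\,0.88$ and $\eta=1,\,1.5,\,0.5$.

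We put $N$ particles in a periodic cube of volume $\Omega$ and set
$$H=\sum_{i<j}V_{ij}(|y_{ij}|),\qquad y_{ij}=x_i-x_j-A_{ij}. \tag{1}$$
Distances are minimum-image distances. The quenched shifts $A_{ij}=-A_{ji}$ are independent and uniform in the cube. With $\beta=1/T$, the partition function and the free energy per particle are
$$Z=\int dx\,e^{-\beta H},\qquad f_N(T)=-\frac TN\,\mathbb E\ln Z .$$
The shifts make the particles distinguishable, so the ideal entropy per particle is $L=\ln\Omega\sim\ln N$. An entropy crisis then requires a density of order $L$, as in [9]. We take $N\to\infty$ with
$$\rho=N/\Omega=\hat\rho L,\qquad \hat\rho>0\ \text{fixed}.$$

For functions $u_{ab}$ and a set $P$ of ordered pairs of species, write
$$\langle u\rangle_P=\frac\rho2\sum_{(a,b)\in P}c_ac_b\int u_{ab}\,d^3r .$$
A set of species $S$ used as an index means $P=S\times S$, and no index means all pairs. We also write $c(S)=\sum_{a\in S}c_a$.

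The liquid has free energy, energy and entropy
$$f_{liq}=-TL-T\langle e^{-V/T}-1\rangle,\qquad e_{liq}=\langle Ve^{-V/T}\rangle,\qquad s_{liq}=L-\langle\kappa(T)\rangle,$$
where $\kappa_{ab}(T)=1-(1+V_{ab}/T)e^{-V_{ab}/T}$. Let $K_{ab}(T)=\int\kappa_{ab}$. Since $\partial_\beta K_{ab}=\beta\int V_{ab}^2e^{-\beta V_{ab}}>0$, this integral grows from $0$ to $\infty$ on cooling.

### A. The cascade

To each set of species we assign the leading-order complexity
$$\psi(S,T)=c(S)-\frac{\hat\rho}2\sum_{a,b\in S}c_ac_bK_{ab}(T).$$

Start from $S_0=\emptyset$. Let $T_j$ be the highest temperature at which $\psi(S,T)=\psi(S_{j-1},T)$ for some $S\supsetneq S_{j-1}$, and let $S_j$ be a maximal such set. Each difference $\psi(S,T)-\psi(S_{j-1},T)$ increases strictly with $T$. By maximality $T_1>T_2>\dots>T_n$, and the construction ends when $S_n$ contains all species.

Let $P_j=S_j^2\setminus S_{j-1}^2$, and define
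$$\phi_j(\theta)=-\theta\left[c(S_j\setminus S_{j-1})+L^{-1}\langle e^{-V/\theta}-1\rangle_{P_j}\right].$$
This function does not depend on $N$. Its derivative is $\psi(S_{j-1},\theta)-\psi(S_j,\theta)$, so it is strictly concave with its maximum at $T_j$.

**Theorem 1.** *For every mixture and every $T>0$,*
$$\lim_{N\to\infty}\frac{f_N(T)}L=\sum_{j=1}^n\phi_j(\theta_j),\qquad \theta_j=\max(T,T_j). \tag{2}$$

### B. The harmonic solid

We call a mixture *one-step* if $\psi(S,T_1)>0$ for every proper nonempty $S$. Then $n=1$. Define the mean spring constants, the entropy of the solid and the complexity by
$$r_a(\theta)=\frac\rho3\sum_bc_b\int e^{-V_{ab}/\theta}\nabla^2V_{ab}=\frac\rho{3\theta}\sum_bc_b\int e^{-V_{ab}/\theta}|\nabla V_{ab}|^2,$$
$$s_{sol}(T;\theta)=\frac32\sum_ac_a\ln\frac{2\pi eT}{r_a(\theta)},\qquad \Sigma(T)=s_{liq}(T)-s_{sol}(T;T).$$
Near $T_1$ we have $\Sigma=L\psi(\text{all},T)+\frac32\ln L+O(1)$, with a slope of order $L$. Hence $\Sigma$ has a unique zero $T_K$ near $T_1$. It lies below $T_1$, at a distance of order $\ln L/L$.

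**Theorem 2.** *For a one-step mixture and fixed $T>0$,*
$$f_N(T)=o(1)+\begin{cases}f_{liq}(T),&T\ge T_K,\\[1mm] e_0-\dfrac32T\displaystyle\sum_ac_a\ln\frac{2\pi T}{r_a(T_K)},&T<T_K,\end{cases} \tag{3}$$
*where $e_0=e_{liq}(T_K)-\frac32T_K$. The Kob-Andersen potentials give a one-step mixture at every density and composition.*

The last sentence can be checked at once. Consider a binary mixture at the temperature where $\psi(\text{all})=0$. There $\psi(\{A\})>0$ is equivalent to
$$c_AK_{AA}<2c_AK_{AB}+c_BK_{BB}, \tag{4}$$
and the condition for $\{B\}$ is obtained by exchanging the labels. By scaling, $K_{ab}=\sigma_{ab}^3\,\mathcal K(\eta_{ab}/T)$ with $\mathcal K$ increasing. For Kob-Andersen, $2\sigma_{AB}^3=1.024$ exceeds both $\sigma_{AA}^3$ and $\sigma_{BB}^3$, and $\eta_{AB}$ is the deepest well. So $2K_{AB}$ exceeds both $K_{AA}$ and $K_{BB}$, and both conditions hold.

## III. General framework

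We use the following conventions.

- $C$ denotes a constant independent of $N$, and $\ell$ a quantity bounded by a power of $\ln L$. Both may change from line to line.
- $w(y)=(1+|y|)^{-6}$.
- A quantity is *negligible* if it is smaller than every power of $1/L$. An event is *overwhelming* if its complement has negligible probability.
- Relative corrections $O(1/N)$ in the numbers of pairs are negligible and are omitted.
- $\mathcal S$ denotes differential entropy.

### A. Removing the singular core

Let $h=(\ln L)^2$, and call the region $V_{ab}>h$ the core. Put
$$U_{ab}=\chi(r/\Omega^{1/4})\;h\,\vartheta(V_{ab}/h).$$
Here $\vartheta$ is smooth and nondecreasing, with $\vartheta(t)\le t$, $\vartheta(t)=t$ for $t\le1$, and $\vartheta$ constant for $t\ge2$. The smooth cutoff $\chi$ falls from 1 to 0 between 1 and 2.

Then $U$ is smooth on the periodic cube, and
$$U\ge-Cw,\qquad |e^{-U/T}-1|\le Cw,\qquad |\nabla^qU|\le\ell w\quad(0\le q\le4).$$
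Replacing $V$ by $U$ changes the integrals of section II negligibly.

Let $H_U$ be (1) with $U$ in place of $V$. Let $n_{core}$ be the number of pairs in the core, and let $E_i=\sum_j\max(-U_{ij},0)$ be the attraction felt by particle $i$. Define
$$H_*=H_U+L^5n_{core}+\sum_i(E_i-L^2)_+ .$$
The partition functions of $H_U$ and $H_*$ are $Z_U$ and $Z_*$.

**Lemma 1.** *Uniformly in the shifts, $\ln Z_*-o(N)\le\ln Z\le\ln Z_U+o(N)$.*

*Proof.* The upper bound follows from $V\ge U-C\Omega^{-3/2}$.

For the lower bound, we first insert one particle into an arbitrary configuration of at most $N$ others. Exclude balls of radius $L^{-1/3}/C$ around their shifted positions, which removes at most a quarter of the volume. The repulsive energy outside these balls has spatial average at most $CL^4$. So the insertion multiplies the partition function by at least $\Omega e^{-CL^4}$.

Given a configuration, let $\mathcal R$ consist of the lower-numbered particle of each core pair, so that $|\mathcal R|\le n_{core}$. Outside the core $V\le U$. The true energy of the remaining particles is therefore at most
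$$H_U+\sum_{i\in\mathcal R}E_i\le H_*-(L^5-L^2)|\mathcal R| .$$
Summing over $\mathcal R$ and reinserting the removed particles gives
$$Z_*\le Z\sum_{\mathcal R}e^{[CL^4-\beta(L^5-L^2)]|\mathcal R|}\le Z\,(1+e^{-L^4})^N.\qquad\square$$

### B. Fluctuations

**Lemma 2.** *Let $F=\ln\int e^{-\Phi}dx$, where the shifts are independent with densities at most $C/\Omega$. Suppose that switching on the pair $ij$ changes $\Phi$ by an amount between $-Cw(y_{ij})$ and $\Lambda w(y_{ij})$, with $\Lambda\ge1$. Then*
$$\ln\mathbb E\,e^{\lambda(F-\mathbb EF)}\le C\lambda^2\Lambda^2NL\qquad\text{for }|\lambda|\le1/(C\Lambda).$$

*Proof.* Let $F^{ij}$ refer to the system without this pair, and let $\bar w$ be the Gibbs average of $w(y_{ij})$ in that system. Jensen's inequality and $\ln u\le u-1$ give $|F-F^{ij}|\le C\Lambda\bar w$. We have $\bar w\le1$, and the mean of $\bar w$ over $A_{ij}$ is at most $C/\Omega$.

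Reveal the shifts one at a time. The resulting martingale has increments at most $C\Lambda$ and conditional variances at most $C\Lambda^2/\Omega$. Apply $e^u\le1+u+u^2$ to each increment and use $N^2/\Omega=\hat\rho NL$. $\square$

For $\ln Z_*$ we may take $\Lambda=CL^5$.

### C. Two entropy inequalities

Let $H'$ be a Hamiltonian of the form (1), with smooth even potentials whose derivatives up to second order are bounded by $\ell w$. Draw the shifts $A$, and then draw $X$ from the Gibbs measure. The density of $y_{ij}(X)$ depends only on the two species, and we call it $g_{ab}/\Omega$. Put
$$D_S[g]=\langle g\ln g-g+1\rangle_S,\qquad s_S=\mathcal S(X_S|A)/N,$$
where $X_S$ denotes the positions of the species in $S$. As before, no index means all species.

**Lemma 3.** *Let $\nabla_a^2$ be the Laplacian with respect to one particle of species $a$. For any $0<t_a\le1$,*
$$s_S\le c(S)L-D_S[g], \tag{5}$$
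$$s_S\ge\sum_{a\in S}c_a\Big[\tfrac32\ln(2\pi t_a)+3-\tfrac12\beta t_a\,\mathbb E\nabla_a^2H'\Big]-o(1). \tag{6}$$
*Moreover $\langle gw\rangle\le CL$ and $s_S\ge-C\ln L$.*

*Proof.* The relative entropy of $(X_S,A)$ with respect to the uniform law is $N[c(S)L-s_S]$. It is at least that of the family of the $y_{ij}$ within $S$. Under the uniform law these are independent, so it is at least the sum of their separate relative entropies, which is $ND_S[g]$. This proves (5).

Stam's inequality [12], in its linearized and rescaled form, states that a smooth probability density $p$ of points $x_i\in\mathbb R^3$ satisfies
$$\mathcal S(p)\ge\sum_i\Big[\tfrac32\ln(2\pi t_i)+3-\tfrac12t_i\int|\nabla_ip|^2/p\Big].$$
We apply it to the law of $X_S$ given $A$ and all other positions, whose average entropy is at most $Ns_S$. Integration by parts shows that the average Fisher information of particle $i$ is $\beta\,\mathbb E\nabla_i^2H'$.

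To pass from the periodic cube to $\mathbb R^3$, multiply the periodic density by a window $\chi_1^2$ in each coordinate. Choose it so that its translates sum to one and it varies only within distance 1 of the faces. The cross terms in the Fisher information cancel. Each particle is uniformly distributed, so the window changes the entropy and the Fisher information by $O(\Omega^{-1/3})$ per particle. This proves (6).

Take $t_a=L^{-2}$ in (6) to get $s_S\ge-C\ln L-\ell L^{-2}\langle gw\rangle$. Young's inequality $gw\le(g\ln g-g+1)+e^w-1$, together with (5), gives $\langle gw\rangle\le CL-s$. These two bounds imply the last claims. $\square$

## IV. Lower bounds on the free energy

By Lemma 1 it is enough to bound $\mathbb E\ln Z_U$ from above.

### A. Leading order

By (5),
$$\frac TN\mathbb E\ln Z_U=Ts-\langle gU\rangle\le T\,(L-D[g])-\langle gU\rangle .$$
Put $\theta_{n+1}=T$. Lemma 3 shows that
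$$\sum_{j=1}^n(\theta_j-\theta_{j+1})\,\big(c(S_j)L-D_{S_j}[g]\big)\ge-C\ln L .$$
Adding this sum to the right side and regrouping, we find
$$\frac TN\mathbb E\ln Z_U\le\sum_j\Big[\theta_j\,c(S_j\setminus S_{j-1})L-\big\langle\theta_j(g\ln g-g+1)+gU\big\rangle_{P_j}\Big]+C\ln L .$$
Each bracket is maximal at $g=e^{-U/\theta_j}$, where it equals $-L\phi_j(\theta_j)+o(1)$. This proves the lower bound in (2).

### B. Order one

The annealed inequality $\mathbb E\ln Z_U\le\ln\mathbb EZ_U$ gives $f_N\ge f_{liq}-o(1)$ at every temperature.

Now let $T<T_K$, and write $r_a=r_a(T_K)$. For $\theta\in[T,T_K]$ define
$$H_\theta=H_U-(\theta-T)\sum_i\frac{\nabla_i^2H_U}{2r_i},\qquad \Psi(\theta)=\frac\theta N\,\mathbb E\ln\int e^{-H_\theta/\theta}dx .$$
The Hamiltonian $H_\theta$ is a pair Hamiltonian covered by Lemma 3. Differentiation gives
$$\Psi'(\theta)=s+\sum_ac_a\frac{\mathbb E\nabla_a^2H_U}{2r_a}.$$
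Apply (6) at temperature $\theta$ with $t_a=\theta/r_a$. The two Laplacian terms cancel, up to an error $\ell L^{-2}\langle gw\rangle=o(1)$. Therefore
$$\Psi'(\theta)\ge s_{sol}(\theta;T_K)+\tfrac32-o(1).$$

At $\theta=T_K$ we use the annealed inequality. The added pair potential is $O(\ell w/L)$, so only its first order survives. By the definition of $r_a$,
$$\Psi(T_K)\le-f_{liq}(T_K)+\tfrac32(T_K-T)+o(1).$$
Integrating down to $T$, where $H_\theta=H_U$, we obtain
$$f_N(T)\ge f_{liq}(T_K)+\int_T^{T_K}s_{sol}(\theta;T_K)\,d\theta-o(1).$$
Since $s_{liq}(T_K)=s_{sol}(T_K;T_K)$, the right side equals the second line of (3).

## V. The planted liquid

Choose temperatures $\tau_{ab}=\tau_{ba}$ in a compact subset of $(0,\infty)$. Let $g_{ab}\propto e^{-U_{ab}/\tau_{ab}}$, normalized by $\int g_{ab}=\Omega$. The normalizing factor is $1+O(1/\Omega)$, and $D_S[g]$ equals $\langle\kappa(\tau)\rangle_S$ up to a negligible error.

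Under the *planted law* $Q$, the configuration $X$ is uniform and the $y_{ij}(X)$ are independent with densities $g_{ij}/\Omega$. This defines the shifts. Put
$$W(x)=\prod_{i<j}g_{ij}(y_{ij}(x)),\qquad \mathcal W=\Omega^{-N}\int W\,dx,\qquad \mathcal D=\mathbb E_Q\ln\mathcal W\ge0 .$$
Thus $\mathcal D$ is the relative entropy of the planted shifts with respect to the true ones. Given $A$, the law of $X$ is proportional to $W$, and we call it the posterior. Its average entropy is
$$\mathcal S_Q(X|A)=N(L-D[g])+\mathcal D. \tag{7}$$

**Proposition.** *We have $\mathcal D\le NL^{-20}$ for large $N$ in each of the following cases:*

*(i) $c(S)L-D_S[g]\ge L/C$ for every nonempty $S$;*

*(ii) the mixture is one-step, all $\tau_{ab}$ equal $\tau$, $\tau\to T_1$, and $\Sigma(\tau)\ge\varepsilon$ for a fixed $\varepsilon>0$.*

Throughout the proof, $p=23$, $\gamma=L^{-1/4}$ and $\alpha=L^{-1/5}$.

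### A. Typical configurations

For a set $I$ of particles, let $W_I$ be the product of the factors of $W$ within $I$, and let $D_I=\mathbb E_Q\ln W_I(X)$. Call $x$ *typical* if
$$\ln W_I(x)\le D_I+\gamma|I|L\qquad\text{whenever }|I|\ge NL^{-p}.$$
Under $Q$, the terms of $\ln W_I(X)$ are independent and bounded above by $C$, with total variance at most $C|I|L$. By Bernstein's inequality, a given $I$ violates the condition with probability at most $\exp(-|I|L^{1/2}/C)$. There are at most $(eL^p)^{|I|}$ sets of its size. Hence $X$ is typical with overwhelming probability.

We also need a bound on $D_I$. Let $u_a$ be the fraction of species $a$ contained in $I$, and let $\bar u=|I|/N$. The function $(|I|L-D_I)/N$ is concave in each $u_a$ separately. It is therefore at least the average of $c(S)L-D_S[g]$ over a random set $S$ that contains each species $a$ independently with probability $u_a$.

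This random set is nonempty with probability at least $\bar u$. It is proper and nonempty with probability at least $u_{max}(1-u_{min})\ge\bar u(1-\bar u)$. It is the full set with probability at most $\bar u$. In case (ii), proper nonempty sets contribute at least $L/C$, and the full set contributes $s_{liq}(\tau)\ge-C\ln L$. It follows that
$$D_I\le(1-\mu)|I|L,\qquad \mu=\alpha/C. \tag{8}$$
This holds for all $I$ in case (i), and for $|I|\le(1-\alpha)N$ in case (ii).

### B. Second moment

For displacements $\delta=(\delta_1,\dots,\delta_N)$, let
$$M(\delta)=\mathbb E_Q\big[W(X+\delta)\,\mathbf 1\{X\text{ and }X+\delta\text{ are typical}\}\big].$$
The average of a single factor of $W(X+\delta)$ is $1+q(\delta_i-\delta_j)/\Omega$, where
$$q(v)=\int(g(y)-1)(g(y+v)-1)\,dy,\qquad |q(v)|\le Cw(v)+C/\Omega. \tag{9}$$

Let $R=L^p$. Call particle $i$ *attached* if at least $\gamma N$ indices $j<i$ satisfy $|\delta_i-\delta_j|\le2R$, and let $I$ be the set of attached particles. Any ball of radius $R$ contains at most $\gamma N+1$ unattached displacements, since otherwise the last of them would be attached. Let $n_i$ count the $j<i$ with $|\delta_i-\delta_j|\le R$.

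Suppose that (8) applies to $I$. We bound the factors within $I$ by typicality, and average the others using (9).

- The factors within $I$ give at most $e^{(1-\mu+\gamma)|I|L}$. If $|I|<NL^{-p}$, we average them too and get at most $e^{CNL^{1-p}}$.
- The remaining pairs with $|\delta_i-\delta_j|>R$ give at most $e^{CNL^{1-p}}$ altogether.
- The remaining close pairs with one attached end give at most $e^{C\gamma L}$ per attached particle.
- The close pairs with no attached end give at most $e^{CLn_i/N}$ per unattached particle $i$.

Since $\gamma\ll\mu$, we obtain $M(\delta)\le e^{CNL^{1-p}}\prod_i\omega_i$, where
$$\omega_i=\begin{cases}e^{(1-\mu/2)L},&i\text{ attached},\\ e^{CLn_i/N},&i\text{ unattached}.\end{cases}$$

The weight $\omega_i$ depends only on $\delta_1,\dots,\delta_i$. Fix the earlier displacements and integrate over $\delta_i$.

- By Markov's inequality, the positions that make $i$ attached have volume at most $CR^3/\gamma$.
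- Likewise, the positions with $n_i\ge NL^{-p-1}$ have volume at most $CR^3L^{p+1}$. If $i$ is unattached there, then $\omega_i\le e^{C\gamma L}$.
- Everywhere else $\omega_i\le e^{CL^{-p}}$.

As $\Omega=e^L$, this gives $\Omega^{-1}\int\omega_i\,d\delta_i\le1+CL^{-p}$. Integrating from $\delta_N$ down to $\delta_1$, we see that these displacements contribute at most $e^{CNL^{1-p}}$ to $\Omega^{-N}\int M$.

In case (ii) we must also treat $|I|>(1-\alpha)N$. By the same volume estimate, such displacements occupy a fraction at most $e^{-NL+C\alpha NL}$ of the total. Write $M$ as an average of $W(X)W(X+\delta)$ over uniform shifts. Typicality bounds the square root of this product by $e^{ND[g]+\gamma NL}$, so
$$M(\delta)\le e^{ND[g]+\gamma NL}\prod_{i<j}\Big[1-\frac{\mathfrak h_{ij}(\delta_i-\delta_j)}\Omega\Big],\qquad \mathfrak h(v)=\frac12\int\big(\sqrt{g(y)}-\sqrt{g(y+v)}\big)^2dy .$$
Up to an additive constant, $\sqrt g$ converges in $H^1(\mathbb R^3)$ to the nonzero function $e^{-V/2T_1}-1$. Hence
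$$\mathfrak h(v)\ge\min(|v|^2,1)/C. \tag{10}$$

Call $\delta$ *near* if
$$N^{-2}\sum_{i<j}\min(|\delta_i-\delta_j|^2,1)\le C_1\alpha,$$
with $C_1$ a large constant. Since $D[g]\le L+C\ln L$, the displacements with $|I|>(1-\alpha)N$ that are not near contribute at most 1. In case (i) we declare no displacement to be near. In both cases,
$$\Omega^{-N}\int_{\delta\text{ not near}}M(\delta)\,d\delta\le e^{CNL^{1-p}}. \tag{11}$$

Suppose now that $\mathcal D>NL^{2-p}$, and let $X'$ be drawn from the posterior. Three events are overwhelming:

- $X$ and $X'$ are typical, because $(X',A)$ also has law $Q$.
- $\ln\mathcal W\ge\mathcal D/2$, by Lemma 2 with $\Lambda=\ell$, applied given $X$.
- The typical configurations that are not near $X$ contribute at most $e^{CNL^{1-p}}$ to $\mathcal W$, by (11) and Markov's inequality.

Consequently,
$$\mathcal D>NL^{2-p}\ \Longrightarrow\ X'-X\text{ is near with overwhelming probability}. \tag{12}$$
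In case (i) the conclusion is impossible, which proves the Proposition in that case.

### C. The entropy of a cage

In case (ii), suppose that $\mathcal D>NL^{-20}=NL^{3-p}$. We show that the posterior then has at most the entropy of the solid, in contradiction with (7).

Divide each species evenly among $\lceil L^p\rceil$ blocks, and remove one block $\mathcal B$. By the chain rule and the convexity of relative entropy, $\mathcal D$ decreases by at most the sum of $\int g\ln g/\Omega$ over the deleted pairs. This sum is at most $CNL^{1-p}$. The estimates above are unaffected by so small a change, so (12) applies to the reduced system.

Let $X'$ be a sample from the posterior of the reduced system. With overwhelming probability there is a vector $\bar\delta$ such that $\tilde\delta_j=X'_j-X_j-\bar\delta$ satisfies
$$N^{-1}\sum_{j\notin\mathcal B}\min(|\tilde\delta_j|,1)\le\zeta,\qquad\zeta=CL^{-1/10}.$$
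We condition on $X$, $X'$ and the shifts of the reduced system.

Take $i\in\mathcal B$, of species $a$. The variables $y_{ij}=y_{ij}(X)$ with $j\notin\mathcal B$ are still independent with their planted laws. Let $\hat u$ maximize $\sum_{j\notin\mathcal B}\ln g_{ij}(u-X'_j-A_{ij})$, which is computable from $A$ and $X'$. In the variable $v=u-X_i-\bar\delta$, this function is
$$\Gamma(v)=\sum_{j\notin\mathcal B}\ln g_{ij}(y_{ij}+v-\tilde\delta_j).$$
Let $\bar\Gamma$ be its mean, and let $\bar\Gamma_0$ be its mean when all $\tilde\delta_j$ vanish. We need four facts.

*(a) The mean has a high, nondegenerate maximum.* We have $\bar\Gamma_0(0)=(1+o(1))\rho\sum_bc_bK_{ab}(\tau)$. The definition of $\psi$ gives
$$c_a\hat\rho\sum_bc_bK_{ab}\ge c_a+\psi(\text{all}\setminus a,\tau)-\psi(\text{all},\tau).$$
By the one-step condition, $\bar\Gamma_0(0)\ge(1+2\nu)L$ for some fixed $\nu>0$. Relative entropy dominates $\mathfrak h$, so (10) gives
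$$\bar\Gamma_0(0)-\bar\Gamma_0(v)\ge L\min(|v|^2,1)/C .$$
The Hessian of $\bar\Gamma_0$ at the origin is $-(1+o(1))\,r_a(\tau)/\tau$ times the identity, and its third derivatives are at most $\ell L$. Finally, $\bar\Gamma-\bar\Gamma_0$ and its first two derivatives are at most $\ell\zeta L$.

*(b) A grid suffices.* At a given $v$, the sum $\sum_jw(y_{ij}+v-\tilde\delta_j)$ has exponential moment at most $e^{CL}$. A union bound over unit cells shows that, with overwhelming probability, it is at most $CL^2$ everywhere. The first three derivatives of $\Gamma$ are then at most $\ell L^2$. So it is enough to control $\Gamma$ and its first two derivatives on a grid of spacing $L^{-3}$.

*(c) Fluctuations are small for $|v|\le L$.* Each of these sums has terms bounded by $\ell$ and variance at most $\ell L$. The grid has polynomially many points in this region. By Bernstein's inequality, with overwhelming probability $\Gamma-\bar\Gamma$ and its first two derivatives are at most $L^{2/3}$ there.

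*(d) There is no distant maximum.* For $|v|>L$, (9) gives $\mathbb Ee^{\Gamma(v)}\le e^{C\zeta L}$. The whole grid has at most $Ce^LL^9$ points. By Markov's inequality, with overwhelming probability $\Gamma(v)\le(1+\nu)L$ for all such $v$.

Let $\mathcal E$ be the event that all these estimates hold. Let $\hat v$ maximize $\Gamma$, and let $v_a$ maximize $\bar\Gamma$ on the unit ball. On $\mathcal E$, both lie within $\ell\zeta^{1/2}$ of the origin. In that ball the Hessian of $\Gamma$ is $-(1+o(1))r_a/\tau$, so
$$|\hat v-v_a|\le(1+o(1))\,\frac\tau{r_a}\,|\nabla\Gamma(v_a)| .$$
The vector $\nabla\Gamma(v_a)$ is a sum of independent terms with total mean zero. By the second expression for $r_a$, its mean square is at most $(1+o(1))\,3r_a/\tau$. Hence
$$\mathbb E\big[|\hat u-(\bar\delta+v_a)-X_i|^2\,\mathbf 1_{\mathcal E}\big]\le(1+o(1))\,\frac{3\tau}{r_a(\tau)}. \tag{13}$$

The $k$ vectors $\bar\delta+v_a$ are common to the whole block. Revealing them to precision $1/L$ costs entropy at most $CL$, and the rounding does not affect (13). Revealing $X'$ costs nothing, because $X'$ is independent of $X$ given $A$.

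Gaussians maximize entropy at fixed variance. So, given these data and $A$, the entropy of $X_i$ is at most $\frac32\ln(2\pi e\tau/r_a)+o(1)$. The complement of $\mathcal E$ adds only a negligible amount, since the entropy is always at most $L$.

Summing over particles and blocks gives
$$\mathcal S_Q(X|A)\le N\,s_{sol}(\tau;\tau)+o(N).$$
By (7), $\mathcal D\le-N(\varepsilon-o(1))<0$, which is impossible. This proves the Proposition. $\square$

### D. Upper bounds on the free energy

In either case of the Proposition, the entropy inequality and Lemma 2 with $\lambda=L^{-15}$ give
$$\mathbb E_Q\ln Z_*-\mathbb E\ln Z_*\le\frac{\mathcal D+C\lambda^2L^{11}N}\lambda=o(N).$$
By Lemma 1 it is therefore enough to bound $\mathbb E_Q\ln Z_*$ from below. We do so with the Gibbs variational principle.

The two penalties in $H_*$ have negligible $Q$-mean per particle at $X$. The same holds if each particle is first moved by at most $2L^{-2/5}$. Indeed, a pair can then enter the core only from the region $V>h/2$, where $g$ is negligible. Also $E_i\le C\sum_jw(y_{ij}(X))$, and this sum has exponential moment at most $e^{CL}$.

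**The posterior as trial state.** By (7),
$$f_N(T)\le\langle gU\rangle-T(L-D[g])+o(1). \tag{14}$$

For Theorem 1, take $\tau_{ab}=\tau_j=\theta_j+\varepsilon$ on $P_j$. The pairs of $P_j$ within a set $S$ lie within $S^{(j)}=(S\cap S_j)\cup S_{j-1}$ and not within $S_{j-1}$. Hence
$$c(S)-D_S[g]/L\ge\sum_j\big[\psi(S^{(j)},\tau_j)-\psi(S_{j-1},\tau_j)\big]-o(1).$$
Since $\tau_j>T_j$, each term is nonnegative. At least one is positive when $S\neq\emptyset$, so case (i) applies.

As $\varepsilon\to0$, the right side of (14), divided by $L$, tends to
$$\sum_j\big[\phi_j(\theta_j)+(T-\theta_j)\phi_j'(\theta_j)\big].$$
The second term vanishes for every $j$, because either $\theta_j=T$ or $\theta_j=T_j$. This completes the proof of Theorem 1.

For the first line of (3), take $\tau=T$ in (14). Case (i) applies if $T>T_1$, and case (ii) if $T=T_1$.

**A harmonic trial state.** For $T<T_1$, choose $\tau$ with $\Sigma(\tau)=\varepsilon$, so that case (ii) applies. Write $r_a=r_a(\tau)$. Given $(X,A)$, we use the law of $X+\delta$, where
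$$\delta_i=F_i/r_i+\xi_i,\qquad F_i=-\nabla_iH_U(X).$$
The $\xi_i$ are independent Gaussians with variance $T/r_i$ per component.

We project $F_i/r_i$ onto the ball of radius $L^{-2/5}$, and condition $\xi_i$ to lie in that ball. By Bernstein's inequality both changes are negligible. The trial entropy is $N[s_{sol}(T;\tau)+o(1)]$.

Expand $H_U(X+\delta)$ to second order. The mean remainder per particle is $O(\ell L^{-1/5})$. The force $F_i$ is a sum of independent centred terms, so $\mathbb E|F_i|^2=3\tau r_i$ up to a negligible error. The linear term therefore contributes $-3\tau$ per particle.

In the quadratic term of the pair $ij$, delete that pair's own force from $\delta_i$ and $\delta_j$. This changes each by at most $\ell/L$, and changes the energy per particle by $O(\ell L^{-2/5})$. The two displacements are now centred, and independent of each other and of $y_{ij}$. The quadratic term thus has mean
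$$\frac1{2N}\sum_ir_i\,\mathbb E|\delta_i|^2+o(1)=\tfrac32(\tau+T)+o(1)$$
per particle. Collecting the terms,
$$f_N(T)\le e_{liq}(\tau)-\tfrac32\tau+\tfrac32T-T\,s_{sol}(T;\tau)+o(1).$$
Here $\tau-T_K=O(\varepsilon/L)$, so $e_{liq}(\tau)=e_{liq}(T_K)+O(\varepsilon)$. Letting $\varepsilon\to0$ gives the second line of (3) and completes the proof of Theorem 2.

## VI. Results and discussion

### A. Thermodynamic quantities

The function $f_N$ is concave in $T$, so both theorems may be differentiated once. For a one-step mixture at fixed $T<T_1$, the energy and entropy per particle are
$$e_N=e_0+\tfrac32T+o(1),\qquad s_N=s_{sol}(T;T_K)+o(1).$$
The slope of the limiting energy falls from a value of order $L$ in the liquid to the Dulong-Petit value $3/2$ throughout the glass. The entropy of the glass is that of Gaussian cages with square radii $T/r_a$, which are linear in temperature.

Since $e_{liq}$ has slope of order $L$, the constant $e_0$ fixes $T_K$ to within $o(1/L)$. Theorem 2 therefore tests the whole criterion $s_{liq}=s_{sol}$, including the constant inside the logarithm.

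For a general mixture the limit (2) is continuously differentiable. At each $T_j$ the leading specific heat jumps downward, with no latent heat. The leading entropy vanishes exactly for $T\le T_n$.

### B. Effective temperatures

With $m=T/T_K$, the glass branch of (3) reads
$$-\beta f_N=\frac1m\Big[-\beta m\,f_{liq}(T/m)+\frac32\ln m+\frac32(m-1)\sum_ac_a\ln\frac{2\pi}{\beta r_a}\Big]+o(1).$$
This is the quenched harmonic formula of [1], with the Hessian replaced by its mean diagonal part. The effective temperature $T/m$, found there to be nearly constant, is here constant. Off-diagonal and anharmonic corrections do not contribute at this order.

In general there is one parameter $m_j=\min(1,T/T_j)$ for each level. Formula (2) equals $\sum_j\max_{\theta\ge T}\phi_j(\theta)$, whereas the one-step theory gives $\max_{\theta\ge T}\sum_j\phi_j(\theta)$. If $n\ge2$ and $T<T_1$, the maximizers differ. The one-step free energy is then too low by an amount of order $L$, and the one-step theory also places the first transition too low.

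Two examples with equal well depths show that this happens.

- Take $\sigma_{AA}=1$, $\sigma_{AB}=3/4$ and $\sigma_{BB}=1/2$. The inequality in (4) is reversed when $c_A>4/9$, and there are then two transitions at every density.
- Take equal concentrations and $\sigma_{ab}=\min(\sigma_a,\sigma_b)$, with $(2a-1)\sigma_a^3$ strictly decreasing in $a$. Adding species $a$ to $\{1,\dots,a-1\}$ costs an entropy per added particle proportional to $(2a-1)\sigma_a^3$. Every other addition costs less, so there are $k$ transitions.

### C. Gas-glass coexistence

The authors of [1] suggested that gas and glass might coexist at low temperature. Simulations and approximate computations later found that the Kauzmann line meets the spinodal [15]. In the present model the Maxwell construction at fixed composition can be carried out exactly.

Consider a mixture that is one-step at all densities, such as Kob-Andersen. Let
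$$B_2(\theta)=\frac12\sum_{a,b}c_ac_b\int\big(1-e^{-V_{ab}/\theta}\big).$$
By (2), the leading free energy and pressure are
$$f/L=-\theta+\hat\rho\,\theta B_2(\theta),\qquad P/L^2=\hat\rho^2\,\theta B_2(\theta),\qquad \theta=\max\big(T,T_1(\hat\rho)\big).$$
We have $(\theta B_2)'=\frac12\sum c_ac_bK_{ab}>0$, so $B_2$ changes sign once, at the Boyle temperature $T_B$. Also $T_1(\hat\rho)$ increases from $0$ to $\infty$, and it equals $T_B$ at
$$\hat\rho_B=\frac2{\sum_{a,b}c_ac_bK_{ab}(T_B)} .$$

For $T>T_B$ the pressure increases with density, and there is no coexistence. For $T<T_B$ it is negative below $\hat\rho_B$, and positive and increasing above. The convex envelope of $\hat\rho f$ is then linear on $[0,\hat\rho_B]$.

Thus, for $T<T_B$, a gas of vanishing scaled density coexists with the ideal glass at the temperature-independent density $\hat\rho_B$. No dense liquid is stable there. The stable part of the Kauzmann line ends at $(\hat\rho_B,T_B)$.

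### D. Comparison with later replica theories

For two levels, (2) has the structure predicted in [6] for additive repulsive spheres in infinite dimension, and the phenomenon of separate freezing is due to that work. Theorem 1 proves it in the present model and extends it to any number of species, with attraction and non-additive diameters.

The dissociation theory of [7] raises $T_K$ at leading order. It was derived for harmonic spheres in high dimension, so our results do not formally contradict it. Its two ingredients, a second-virial free energy and a large entropy per molecule, are however both present here, and Theorem 2 shows that no such shift occurs. At leading order, the only departure from the one-step formula is the separate freezing of whole species.

We have not obtained the terms of order one when $n\ge2$, nor the distribution of overlaps. Whether the transition survives without the random shifts remains open.
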